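\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\s}{{\scriptscriptstyle \leqslant}}
\newcommand{\n}{{\scriptscriptstyle\lhd}}

\begin{document}

\title[Subgroup growth without resolution of singularities]{On the degree of subgroup growth of nilpotent groups, without resolution of singularities}
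\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Subgroup growth, zeta functions of groups and rings, polynomial congruences}
\subjclass[2020]{11M41; 20E07}

\begin{abstract}
Sulca proved that the degrees of subgroup growth and normal subgroup growth of a finitely generated torsion-free nilpotent group are determined by its $\C$-Mal'cev completion, and he proved the corresponding statement for rings. His argument rests on the theory of cone integrals, and hence on resolution of singularities.

We give a short direct proof of both theorems. We show that the relevant abscissa of convergence does not change when the Euler product is restricted to the primes that split in a number field. Subrings of index $p^k$ are controlled by the Lang--Weil estimate when $k$ is bounded, and by B\'ezout's inequality and Taylor's formula when $k$ is large.

As a by-product, we obtain the sharp bound $h-1$ for the degree of subgroup growth of a non-abelian group of this kind with Hirsch length $h$.
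\end{abstract}

\maketitle

\section{Introduction}

\noindent For a finitely generated group $G$, write $a_n^\s(G)$ for the number of its subgroups of index $n$, and $a_n^\n(G)$ for the number of those that are normal. Grunewald, Segal and Smith \cite{GSS} initiated the study of the Dirichlet series
\[
\zeta_G^*(s):=\sum_{n=1}^\infty a_n^*(G)\,n^{-s},\qquad *\in\{\leq,\lhd\}.
\]
We denote the abscissa of convergence of $\zeta_G^*(s)$ by $\alpha_G^*$. When it is positive and finite, it is the degree of polynomial growth of $a_1^*(G)+\dots+a_n^*(G)$. For instance, by \cite[Proposition 1.1]{GSS},
\begin{equation}\label{abelian}
\zeta_{\Z^h}^*(s)=\prod_p\prod_{i=0}^{h-1}(1-p^{i-s})^{-1},
\end{equation}
so that $\alpha_{\Z^h}^*=h$ for $h\geq 1$.

The purpose of this paper is to give a simpler proof of Sulca's theorem \cite{Su} that, for nilpotent groups and for rings, this abscissa can be read off after extending scalars to $\C$. Theorems \ref{groups} and \ref{rings} below are his, and they keep the letters they have in \cite{Su}.

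\subsection{Zeta functions of $\mf T$-groups}
A \emph{$\mf T$-group} is a finitely generated torsion-free nilpotent group. The zeta functions of a $\mf T$-group $N$ are Euler products of the local factors $\zeta_{N,p}^*(s):=\sum_{k\geq 0}a_{p^k}^*(N)p^{-ks}$; see \cite{GSS}. Du Sautoy and Grunewald \cite{dSG} proved that $\alpha_N^*$ is rational when $N\neq 1$, and that $\zeta_N^*(s)$ continues meromorphically some way past it. Its value is known for few groups; a recently settled family is that of the higher Heisenberg groups \cite{SV}.

For non-abelian $N$ of Hirsch length $h$ and class $c$, it is shown in \cite[Theorem A]{Su} that $\alpha_N^\n\leq h-1$ and $\alpha_N^\s\leq h-1/\max\{2,c-1\}$. It is also observed there that the known examples satisfy $\alpha_N^\s\leq h-1$. We record as a by-product that this always holds.

\begin{mainthm}\label{bound}
Every non-abelian $\mf T$-group $N$ of Hirsch length $h$ satisfies $\alpha_N^\n\leq\alpha_N^\s\leq h-1$.
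\end{mainthm}

The $\mf T$-groups are exactly the arithmetic subgroups of unipotent algebraic groups over $\Q$. In these terms the main theorem reads as follows.

\begin{mainthm}[Sulca]\label{groups}
For $i=1,2$, let $N_i$ be an arithmetic subgroup of a unipotent algebraic group $\mf N_i$ over $\Q$. If $\mf N_1$ and $\mf N_2$ become isomorphic over $\C$, then $\alpha_{N_1}^\s=\alpha_{N_2}^\s$ and $\alpha_{N_1}^\n=\alpha_{N_2}^\n$.
\end{mainthm}

\subsection{Zeta functions of rings}
A \emph{ring of rank $h$} is a free abelian group $L$ of rank $h$ with a bilinear multiplication, on which no axioms are imposed. Counting subrings and ideals of finite index defines $a_n^*(L)$, $\zeta_L^*(s)$ and $\alpha_L^*\in[-\infty,h]$ as above. Ideals may be taken to be left, right or two-sided. If $L$ has an identity, one may require subrings to contain it. Our arguments apply to each of these conventions. Again $\zeta_L^*(s)=\prod_p\zeta_{L,p}^*(s)$, and the factor at $p$ counts open subrings or ideals of $L_p:=L\otimes\Z_p$.

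\begin{mainthm}[Sulca]\label{rings}
Rings $L_1$ and $L_2$ of finite rank whose complexifications $L_1\otimes\C$ and $L_2\otimes\C$ are isomorphic $\C$-algebras satisfy $\alpha_{L_1}^\s=\alpha_{L_2}^\s$ and $\alpha_{L_1}^\n=\alpha_{L_2}^\n$.
\end{mainthm}

Applied to rings of integers, this shows that the exponent of growth of the number of orders in a number field depends only on its degree \cite[Theorem E]{Su}.

Call a set of primes \emph{large} if it contains almost all primes that split completely in some number field. We deduce Theorems \ref{groups} and \ref{rings} from the next statement.

\begin{mainthm}\label{split}
Let $L$ be a ring of finite rank and let $P$ be a large set of primes. Then the Dirichlet series $\prod_{p\in P}\zeta_{L,p}^*(s)$ has abscissa of convergence $\alpha_L^*$.
\end{mainthm}

\begin{remark}
Theorem \ref{split} can also be extracted from the explicit formulae of \cite{dSG}, so the novelty lies in its proof. Using those formulae, Rossmann \cite{Ro} showed that the local factors at a set of primes of density one determine almost all the others.
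\end{remark}

\subsection{Methodology}
The proof in \cite{Su} writes the local factors as cone integrals and extends the analysis of \cite{dSG} to number fields. This requires Hironaka's theorem, a Denef-type formula at the primes of good reduction, a decomposition of polyhedral cones, Stanley's theory of generating functions at the remaining primes, and an analysis of the resulting Euler product. For groups it requires a further cone integral. We use none of this, because two estimates for the coefficients $a_{p^k}^*(L)$ are enough.

For fixed $k$, a short induction expresses the coefficient through point counts over $\F_p$, and these have their largest order of magnitude at split primes. For large $k$ we can afford to lose a factor $p^{\varepsilon k}$. If the coefficients are too big along some sequence of pairs $(p,k)$ with $k\to\infty$, we pass to a limit valuation on $\Q(x_1,\dots,x_n)$. Taylor's formula for this valuation produces a polynomial family of subrings, which we specialize at a split prime. Besides basic algebraic geometry, the only substantial inputs are the Lang--Weil estimate and the density of split primes, both of which the earlier proof also needs. The method does not give the rationality of $\alpha_L^*$ or meromorphic continuation, and we do not discuss the variant for virtually nilpotent groups in \cite[Section 5]{Su}.

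Several ingredients come from earlier work. We follow \cite{Su} in descending from $\C$ to a number field and in passing from groups to Lie rings. Counting lattices by the measure of their basis matrices goes back to \cite{GSS,dSG}, and the comparison of subgroups with lattices to \cite[Chapter 6]{Se} and \cite[Section 4]{GSS}. The substitution in Lemma \ref{counting} is that of N\'eron's smoothening process \cite[Chapter 3]{BLR}. Statements close to that lemma are obtained by motivic integration in \cite{AA} and by resolution in \cite{Ray}. Taking a limit at a typical point is in the spirit of Hrushovski's coarse dimension \cite{Hr}. The supremum in Step 2 below is a form of Temkin's K\"ahler seminorm \cite{Te}, and it replaces the log discrepancies that a resolution would supply.

\subsection{Organization and notation}
Section \ref{sec:congruences} contains the two estimates, stated for arbitrary polynomial congruences. Theorems \ref{split}, \ref{rings} and \ref{groups} are derived from them, in that order, in Section \ref{sec:zeta}. Theorem \ref{bound} is proved in Section \ref{sec:bound}.

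The letters $p$ and $\ell$ denote primes, and ``almost all'' means all but finitely many. We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, and we give $\Z_p^n$ the Haar measure of total mass $1$. For an $n$-tuple $g$ of polynomials in $n$ variables, $J_g$ is its Jacobian determinant. The variable $s$ is real from now on.

\section{Congruence series}\label{sec:congruences}

\begin{definition}\label{def}
Let $\mc D=(f_0,\dots,f_r)$ be a tuple of polynomials in $\Z[x]=\Z[x_1,\dots,x_n]$. For a prime $p$ and $k\geq 1$, let $\mu_{p,k}$ be the measure of
\[
S_{p,k}:=\{\xi\in\Z_p^n\ :\ v_p(f_0(\xi))=k\ \text{ and }\ v_p(f_j(\xi))\geq k\ \text{ for } j=1,\dots,r\}.
\]
The \emph{congruence series} of $\mc D$ over a set of primes $P$ is
\[
Z_{\mc D,P}(s):=\sum_{p\in P}\sum_{k\geq 1}\mu_{p,k}\,p^{-ks}.
\]
We write $Z_{\mc D}(s)$ when $P$ is the set of all primes.
\end{definition}

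\begin{theorem}\label{key}
If $P$ is large, then $Z_{\mc D,P}(s)$ and $Z_{\mc D}(s)$ have the same abscissa of convergence.
\end{theorem}

We use two standard facts, for which see \cite{LW} and \cite{Ser}.
\begin{itemize}
\item[(F1)] If $P$ is large, then $\sum_{p\in P}1/p=\infty$. This is a weak form of Chebotarev's theorem.
\item[(F2)] Let $Y$ be a scheme of finite type over $\Z$ whose generic fibre is non-empty of dimension $d$. Then $|Y(\F_p)|=O(p^d)$, and $|Y(\F_p)|\geq p^d/2$ for all $p$ in a large set. This is the Lang--Weil estimate; the large set comes from a field of definition of a $d$-dimensional geometric component.
\end{itemize}
Passing to a compositum shows that the intersection of two large sets is large.

Theorem \ref{key} follows from two propositions.

\begin{proposition}\label{fixed}
Fix $k\geq 1$, $\sigma\in\R$ and a large set $P$. If $\sum_{p\in P}\mu_{p,k}\,p^{\sigma}$ converges, then so does $\sum_{p}\mu_{p,k}\,p^{\sigma}$.
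\end{proposition}

\begin{proposition}\label{large}
Let $b<a$ be real numbers. Suppose that $\mu_{p,k}>p^{-bk}$ for some pairs $(p,k)$ with arbitrarily large $k$. Then $\limsup_{k\to\infty}\mu_{\ell,k}\,\ell^{ak}>0$ for all $\ell$ in a large set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{key}]
Assume that $Z_{\mc D,P}(-a)$ converges and let $a'<b<a$. It suffices to show that $Z_{\mc D}(-a')$ converges. For every $\ell\in P$ we have $\mu_{\ell,k}\ell^{ak}\to 0$, and $P$ meets every large set. By Proposition \ref{large} there is therefore a $k_0$ such that $\mu_{p,k}\leq p^{-bk}$ for all $p$ and all $k\geq k_0$. Enlarge $k_0$ so that $(b-a')k_0\geq 2$. Then
\[
\sum_p\sum_{k\geq k_0}\mu_{p,k}\,p^{a'k}\leq\sum_p\frac{p^{-2}}{1-2^{a'-b}}<\infty.
\]
For each of the finitely many $k<k_0$, the sum $\sum_p\mu_{p,k}\,p^{a'k}$ converges by Proposition \ref{fixed}.
\end{proof}

\subsection{A fixed exponent}

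\begin{lemma}\label{counting}
Let $k\geq 1$, and let $F$ be a finite tuple of polynomials in $\Z[t,x_1,\dots,x_n]$. There are finitely many schemes $Y_i$ of finite type over $\Z$, and integers $e_i$, such that for almost all $p$,
\[
|\{\xi\in(\Z/p^k)^n: F(p,\xi)=0\}|=\sum_i p^{e_i}|Y_i(\F_p)|.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $n$ and $F$ at once. Let $Y\subset\mathbb A^n_\Z$ be defined by $F(0,x)=0$. For $k=1$ the count is $|Y(\F_p)|$.

Let $k\geq 2$. By generic smoothness and Noetherian induction, there are finitely many affine subschemes $X\subset Y$, each smooth over $\Z$ of some constant relative dimension $d$, such that the sets $X(\F_p)$ partition $Y(\F_p)$ for almost all $p$. It suffices to count the solutions $\xi$ that reduce into one such $X$. Define $G$ by
\[
F(t,z+ty)-F(0,z)=t\,G(t,z,y),
\]
and let $\nu(p)$ be the number of pairs $(z,y)\in X(\Z/p^{k-1})\times(\Z/p^{k-1})^n$ with $G(p,z,y)=0$. Since $X$ is affine, $\nu(p)$ counts the solutions of a fixed polynomial system modulo $p^{k-1}$. So the induction hypothesis applies to it.

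By Hensel's lemma, each $z\in X(\Z/p^{k-1})$ lifts to some $\tilde z\in X(\Z_p)$, and then $F(p,\tilde z+py)=p\,G(p,\tilde z,y)$. Thus $y\mapsto\tilde z+py$ is a bijection from the solutions $y$ lying over $z$ to the solutions $\xi$ with $\xi\equiv z\pmod p$. Each point of $X(\F_p)$ has $p^{d(k-2)}$ lifts $z$. Hence exactly $p^{-d(k-2)}\nu(p)$ solutions $\xi$ reduce into $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
A point $\xi$ lies in $S_{p,k}$ if and only if the system
\[
p f_0(\xi)\equiv\dots\equiv p f_r(\xi)\equiv 0,\qquad y f_0(\xi)\equiv p^k\pmod{p^{k+1}}
\]
has a solution $y\in\Z/p^{k+1}$, and in that case it has exactly $p^k$ of them. So Lemma \ref{counting} gives an expression $\mu_{p,k}=\sum_i p^{e_i}|Y_i(\F_p)|$ for almost all $p$. We may discard each $Y_i$ whose generic fibre is empty. Let $d_i$ be the dimension of the generic fibre of a remaining $Y_i$. By the hypothesis and (F2), the sum of $p^{e_i+d_i+\sigma}$ over some large set converges. Hence $e_i+d_i+\sigma<-1$ by (F1), and the upper bound in (F2) finishes the proof.
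\end{proof}

\subsection{Large exponents}
We need two elementary lemmas.

\begin{lemma}\label{bezout}
Let $g$ be an $n$-tuple of polynomials of degree at most $d$ in $\Z_p[x_1,\dots,x_n]$. For every measurable $\chi:\Z_p^n\to[0,\infty]$,
\[
\int_{\Z_p^n}\chi(g(\xi))\,|J_g(\xi)|_p\,d\xi\leq d^n\int_{\Z_p^n}\chi(\eta)\,d\eta.
\]
\end{lemma}

\begin{proof}
On the open set where $J_g\neq 0$, the map $g$ is a local analytic isomorphism, and its fibres there have at most $d^n$ points by B\'ezout's inequality. Apply the change of variables formula.
\end{proof}

\begin{lemma}\label{specialize}
Let $R\supset\Z$ be a finitely generated integral domain, and let $0\neq\theta\in R$ be non-invertible in $R\otimes\Q$. For each $\ell$ in a large set, there are ring homomorphisms $\rho:R\to\Z_\ell$ with $v_\ell(\rho(\theta))$ finite and arbitrarily large.
\end{lemma}

\begin{proof}
Let $X$ be the normalization of $\on{Spec}(R\otimes\Q)$. The zero set of $\theta$ on $X$ is non-empty of codimension one, while the singular locus has codimension at least two. So $\theta$ vanishes at a smooth point $z\in X(K)$, for some number field $K$.

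Let $\ell$ split completely in $K$ and embed $K$ in $\Q_\ell$. Excluding finitely many $\ell$, the generators of $R$ take values in $\Z_\ell$ at $z$, and hence on a neighbourhood of $z$ in $X(\Q_\ell)$. Since $z$ is smooth, the implicit function theorem shows that a non-zero regular function on $X$ cannot vanish on a whole neighbourhood of $z$. Let $\rho$ be evaluation at points that tend to $z$ and at which $\theta\neq 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
\emph{Step 1: a limit valuation.} We construct a real valuation $w$ on $\Q(x)$, trivial on $\Q$ and non-negative on $\Z[x]$, such that $w(f_0)=1$, $w(f_j)\geq 1$ for all $j$, and
\begin{equation}\label{jacobian}
w(g_1)+\dots+w(g_n)\leq w(J_g)+b\qquad\text{for all }g\in\Z[x]^n.
\end{equation}

Let $g\in\Z[x]^n$ with $J_g\neq 0$, and let $m\geq 2$ be an integer. Since $\int_{\Z_p}|\eta|_p^{1/m-1}d\eta\leq(1-2^{-1/m})^{-1}$, Lemma \ref{bezout} bounds the integral of $|J_g|_p\,|g_1\cdots g_n|_p^{1/m-1}$ over $\Z_p^n$ independently of $p$. There are countably many pairs $(g,m)$, so we can choose constants $c_{g,m}>0$ such that, for every $p$, the function
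\[
W_p:=\sum_{g,m}c_{g,m}\,|J_g|_p\,|g_1\cdots g_n|_p^{1/m-1}
\]
has integral at most $1$. If $\mu_{p,k}>p^{-bk}$, then $W_p\leq p^{bk}$ on a subset of $S_{p,k}$ of positive measure. Choose a point $\xi$ in this subset at which no non-zero element of $\Z[x]$ vanishes. Taking logarithms, we get for all $(g,m)$
\begin{equation}\label{finite}
\Bigl(1-\frac1m\Bigr)\sum_{i=1}^n v_p(g_i(\xi))\leq v_p(J_g(\xi))+bk+|\log_2 c_{g,m}|.
\end{equation}

By hypothesis there is a sequence of such triples $(p,k,\xi)$ with $k\to\infty$. After passing to a diagonal subsequence, the limit
\[
w(f):=\lim v_p(f(\xi))/k\in[0,\infty]
\]
exists for every $f\in\Z[x]$. Clearly $w(ff')=w(f)+w(f')$, $w(f+f')\geq\min\{w(f),w(f')\}$, $w(f_0)=1$ and $w(f_j)\geq 1$. A non-zero integer $c$ has $v_p(c)\leq\log_2|c|$, so $w(c)=0$. Dividing \eqref{finite} by $k$, passing to the limit, and then letting $m\to\infty$ gives \eqref{jacobian} when $J_g\neq 0$. When $J_g=0$ it is trivial.

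Finally, apply \eqref{jacobian} to the tuple obtained from $(x_1,\dots,x_n)$ by replacing $x_i$ with $f$. This gives $w(f)\leq w(\partial f/\partial x_i)+b$. By induction on the degree, $w(f)<\infty$ for all $f\neq 0$. So $w$ extends to a valuation on $\Q(x)$.

\smallskip
\emph{Step 2: derivations that almost preserve $w$.} Since $b<a$, we can fix integers $M\geq 1$ and $B$ with
\[
bM+2n\leq B\leq aM.
\]
Let $A$ be the supremum of $\sum_i w(g_i)-w(J_g)$ over all $g\in\Z[x]^n$ with $J_g\neq 0$. By \eqref{jacobian}, $A\leq b$. Fix a tuple $g$ that attains $A$ to within $1/M$, and define derivations $D_1,\dots,D_n$ of $\Q(x)$ by
\[
D_i f:=\frac{g_i}{J_g}\,J_{(g_1,\dots,g_{i-1},f,g_{i+1},\dots,g_n)}.
\]
For $f\in\Z[x]$, the definition of $A$ shows that the last Jacobian has valuation at least $w(f)+\sum_{j\neq i}w(g_j)-A$. By the choice of $g$, therefore,
\begin{equation}\label{derivation}
w(D_if)\geq w(f)-1/M.
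\end{equation}
By the quotient rule, \eqref{derivation} holds for all $f\in\Q(x)$. Moreover $D_ig_j=\delta_{ij}g_i$, so the chain rule gives $\det(D_ix_j)=g_1\cdots g_n/J_g$. Hence
\begin{equation}\label{determinant}
w(\det(D_ix_j))\leq b.
\end{equation}

\smallskip
\emph{Step 3: a polynomial family of solutions.} Adjoin to $\Q(x)$ an element $\theta$ with $\theta^M=f_0$. Extend $w$ to the resulting field, and let $V$ be the valuation ring. Note that $w(\theta)=1/M$. Take new variables $u=(u_1,\dots,u_n)$ and, for $f\in\Q(x)$, form the power series
\[
Tf:=\sum_{\beta\in\Z_{\geq 0}^n}\frac{\theta^{2|\beta|}\,D_1^{\beta_1}\cdots D_n^{\beta_n}f}{\beta_1!\cdots\beta_n!}\,u^\beta,
\qquad |\beta|:=\beta_1+\dots+\beta_n.
\]
By Leibniz's rule, $T$ is a ring homomorphism. The factorials are units of $V$, so by \eqref{derivation} the coefficient of $u^\beta$ in $Tf$ lies in $\theta^{|\beta|}fV$.

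Let $\varphi_i\in V[u]$ be the sum of the terms of $Tx_i$ of degree at most $M$, and put $\varphi=(\varphi_1,\dots,\varphi_n)$. Modulo $\theta^{M+1}V[[u]]$ we have $\varphi_i\equiv Tx_i$. Since $f_j\in\theta^MV$, it follows that
\[
f_j(\varphi)\equiv f_j(Tx_1,\dots,Tx_n)=Tf_j\equiv f_j\qquad(0\leq j\leq r),
\]
where the last $f_j$ is a constant in $V$. Also $J_\varphi(0)=\theta^{2n}\det(D_ix_j)$, and this has valuation at most $B/M$ by \eqref{determinant}. Thus there are $Q_0,\dots,Q_r\in V[u]$ and $\gamma\in V$ with
\begin{equation}\label{identities}
f_0(\varphi)=\theta^M(1+\theta Q_0),\qquad f_j(\varphi)=\theta^MQ_j\quad(1\leq j\leq r),\qquad \gamma J_\varphi(0)=\theta^B.
\end{equation}

\smallskip
\emph{Step 4: specialization.} Let $R\subset V$ be the ring generated by $\theta$, $\gamma$ and the coefficients of the $\varphi_i$ and the $Q_j$. Then $\theta$ is not invertible in $R\otimes\Q\subset V$, so Lemma \ref{specialize} applies. Fix $\ell$ in the large set that it provides, and let $\rho:R\to\Z_\ell$ be a homomorphism with $0<e:=v_\ell(\rho(\theta))<\infty$. Applying $\rho$ to the coefficients of $\varphi$ gives a polynomial map $\psi:\Z_\ell^n\to\Z_\ell^n$ of degree at most $M$. By \eqref{identities},
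\[
\psi(\Z_\ell^n)\subset S_{\ell,Me}\qquad\text{and}\qquad|J_\psi(0)|_\ell\geq\ell^{-Be}\geq\ell^{-aMe}.
\]
The map $Q\mapsto\int_{\Z_\ell^n}|Q|_\ell$ is a norm on the finite-dimensional $\Q_\ell$-space of polynomials of degree at most $nM$. All such norms are equivalent, so $\int|Q|_\ell\geq\kappa|Q(0)|_\ell$ on this space, with $\kappa>0$ depending only on $\ell$, $n$ and $M$. Lemma \ref{bezout}, applied to the indicator function of $S_{\ell,Me}$, now gives
\[
\mu_{\ell,Me}\geq M^{-n}\int_{\Z_\ell^n}|J_\psi|_\ell\geq\kappa M^{-n}\,\ell^{-aMe}.
\]
Since $e$ can be arbitrarily large, the proposition follows.
\end{proof}

\begin{remark}
The prime $p$ may stay fixed or vary along the sequence in Step 1. In both cases $k\to\infty$ makes $w$ trivial on $\Q$. This is why no distinction between good and bad primes arises.
\end{remark}

\section{Zeta functions of rings and groups as congruence series}\label{sec:zeta}

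\begin{proposition}\label{dictionary}
Let $L$ be a ring of rank $h\geq 1$ and let $*\in\{\leq,\lhd\}$. There is a tuple $\mc D$ of integer polynomials in $h^2$ variables such that, for all $p$ and all $k\geq 1$,
\[
a_{p^k}^*(L)=\gamma_p^{-1}\,p^{hk}\mu_{p,k},\qquad\text{where }\ \gamma_p:=\prod_{i=1}^h(1-p^{-i})\in[2^{-h},1].
\]
\end{proposition}

\begin{proof}
Identify $L$ with $\Z^h$ by means of a basis $e_1,\dots,e_h$. The rows $\xi_1,\dots,\xi_h$ of a matrix $\xi\in\on{M}_h(\Z_p)$ span a lattice of index $p^k$ if and only if $v_p(\det\xi)=k$. In that case a vector $y$ belongs to the lattice if and only if $p^k$ divides $y\on{adj}(\xi)$. Let $f_0=\det\xi$, and let $f_1,\dots,f_r$ be the entries of the vectors $y\on{adj}(\xi)$, where $y$ runs through the following list:
\begin{itemize}
\item for subrings, the products $\xi_i\cdot\xi_j$, together with $1$ if subrings must contain it;
\item for ideals, the products $e_i\cdot\xi_j$, or the products $\xi_j\cdot e_i$, or both, according to the convention.
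\end{itemize}
Then $S_{p,k}$ is the set of basis matrices of subrings, respectively ideals, of index $p^k$ in $L_p$. The basis matrices of one such lattice form a set $\on{GL}_h(\Z_p)\xi$, which has measure $\gamma_p\,p^{-hk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
We may assume that $L$ has rank $h\geq 1$. For any set of primes $P$, the series $\prod_{p\in P}\zeta_{L,p}^*(s)$ converges if and only if $\sum_{p\in P}(\zeta_{L,p}^*(s)-1)$ does. By Proposition \ref{dictionary}, this happens if and only if $Z_{\mc D,P}(s-h)$ converges. Now apply Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rings}]
An isomorphism $L_1\otimes\C\to L_2\otimes\C$, together with its inverse, is a complex solution of a polynomial system over $\Q$. By the Nullstellensatz, this system has a solution in a number field $K$. If $p$ splits completely in $K$, then $K$ embeds in $\Q_p$, and for almost all such $p$ the solution lies in $\Z_p$. So $L_1\otimes\Z_p\cong L_2\otimes\Z_p$ for all $p$ in a large set. The two Euler products agree over this set, and Theorem \ref{split} applies.
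\end{proof}

\begin{remark}
The version of Theorem \ref{rings} in \cite[Section 3]{Su} for algebras over the ring of integers $\mc O$ of a number field $K$ follows in the same way. To count $\mc O$-subalgebras or $\mc O$-ideals, view the algebra as a ring and add to the list in Proposition \ref{dictionary} the vectors $\omega\xi_j$, for $\omega$ in a $\Z$-basis of $\mc O$. This extends Theorem \ref{split} to those zeta functions. Two $\mc O$-algebras that become isomorphic over an extension of $K$ do so over a finite extension $K'$. For almost all $p$ that split completely in $K'$, they are then isomorphic over $\mc O_{\mf p}$ for every $\mf p\mid p$, so their local factors at $p$ agree.
\end{remark}

We turn to groups. Let $N$ be an arithmetic subgroup of a unipotent group $\mf N$ over $\Q$, whose Lie algebra $\mf n$ has dimension $h$ and class $c$. Through the logarithm we identify $\mf N(\Q_p)$ with $\mf n_p:=\mf n\otimes\Q_p$, equipped with the Baker--Campbell--Hausdorff product. Powers are then scalar multiples. We use the following basic properties of the Mal'cev correspondence (cf.\ \cite[Chapter 6]{Se}, \cite{GSS}).
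\begin{itemize}
\item Every element of $\mf n$ has a positive integer multiple in $N$, and the $\Z$-span $\Lambda$ of $N$ is a lattice in $\mf n$.
\item The closure $N_p$ of $N$ in $\mf n_p$ is compact and open, and it is the pro-$p$ completion of $N$. Thus $\zeta_{N,p}^*(s)$ counts the open subgroups, or the open normal subgroups, of $N_p$.
\item Additive Haar measure on $\mf n_p$ is invariant under group translations, since these are unitriangular in suitable coordinates.
\end{itemize}

\begin{proposition}\label{malcev}
There is a Lie ring $L$ of rank $h$ with $L\otimes\Q\cong\mf n$ and $\alpha_N^*=\alpha_L^*$ for $*\in\{\leq,\lhd\}$.
\end{proposition}

\begin{proof}
Consider the free nilpotent $\Q$-Lie algebra of class $c$ on $\max\{h,2\}$ generators $X_i$. It is the Mal'cev completion of the group $\Phi$ generated by the $X_i$. So there is an integer $m\geq 1$ such that $\Phi$ contains $m(X_1+\dots+X_h)$ and the multiple $m[X_1,X_2]$ of the Lie bracket. The second element is killed by the substitution $X_1\mapsto 0$, so it lies in the normal closure of $X_1$ in $\Phi$. Substituting arbitrary elements $y_i\in\mf n_p$ for the $X_i$, we obtain:
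\begin{enumerate}
\item $m(y_1+\dots+y_h)$ lies in the group generated by $y_1,\dots,y_h$;
\item $m[y_1,y_2]$ lies in the normal closure of $y_1$ in the group generated by $y_1$ and $y_2$.
\end{enumerate}
By (2), $L:=m\Lambda$ is a Lie subring of $\mf n$.

For an open subgroup $H\leq N_p$, let $\Lambda(H)$ be its $\Z_p$-span. In particular $L_p=m\Lambda(N_p)$. By Nakayama's lemma, $\Lambda(H)$ has a basis contained in $H$. Since $H$ is closed under multiplication by $\Z_p$, (1) gives
\begin{equation}\label{sandwich}
m\Lambda(H)\subset H\subset\Lambda(H).
\end{equation}
By (2), $m\Lambda(H)$ is a subring of $L_p$, and it is an ideal if $H$ is normal.

Put $q=|m|_p^{-h}$. Comparing measures in \eqref{sandwich}, for $H$ and for $N_p$, we see that $[N_p:H]$ and $[L_p:m\Lambda(H)]$ differ by a factor of at most $q$. Next, every $H$ with a given span $\Lambda'$ is a union of left cosets of the group generated by $m\Lambda'$. At most $q$ of these cosets fit inside $\Lambda'$, so there are at most $2^q$ such $H$. Consequently, for every $p$,
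\begin{equation}\label{local}
\zeta_{N,p}^*(s)\leq 2^q\,q^{|s|}\,\zeta_{L,p}^*(s).
\end{equation}

Suppose now that $p\nmid m$ and $p>c$. Then $H=m\Lambda(H)$ by \eqref{sandwich}, so $N_p=L_p$, and open (normal) subgroups are subrings (ideals) of the same index. The converse also holds, because the Baker--Campbell--Hausdorff series and the series $\exp(\on{ad}y)$ are $p$-integral in degrees up to $c$. Hence $\zeta_{N,p}^*(s)=\zeta_{L,p}^*(s)$ for almost all $p$, as in \cite[Theorem 4.1]{GSS}.

Together with \eqref{local}, this equality gives $\alpha_N^*\leq\alpha_L^*$. Together with Theorem \ref{split}, applied to a cofinite set of primes, it gives $\alpha_N^*\geq\alpha_L^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $L_i$ be the Lie ring attached to $N_i$ by Proposition \ref{malcev}. Then $L_i\otimes\C$ is the Lie algebra of $\mf N_i$ over $\C$, so $L_1\otimes\C\cong L_2\otimes\C$. By Theorem \ref{rings}, $\alpha_{N_1}^*=\alpha_{L_1}^*=\alpha_{L_2}^*=\alpha_{N_2}^*$.
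\end{proof}

\section{A sharp upper bound for $\alpha_N^*$}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{bound}]
By Proposition \ref{malcev}, it suffices to show that $\alpha_L^\s\leq h-1$ for a non-abelian nilpotent Lie ring $L$ of rank $h$. If $A$ is a proper open subring of $L_p$, then $A+[L_p,L_p]\neq L_p$ by nilpotency. So $A$ lies in an additive subgroup of index $p$ that contains $[L_p,L_p]$. For almost all $p$, the $\F_p$-space $L/([L,L]+pL)$ has dimension at most $h-1$. Hence there is a constant $C$ such that, for every $p$, there are at most $Cp^{h-2}$ such subgroups. Counting all sublattices of each of them by \eqref{abelian}, we find for $s>h-1$ that
\[
\zeta_{L,p}^\s(s)-1\leq Cp^{h-2-s}\prod_{i=0}^{h-1}(1-p^{i-s})^{-1}\leq C\,(1-2^{h-1-s})^{-h}\,p^{h-2-s}.
\]
The right-hand side is summable over $p$, so $\zeta_L^\s(s)$ converges.
\end{proof}

\begin{remark}
Equality holds for the product of the discrete Heisenberg group with $\Z^{h-3}$, since this group maps onto $\Z^{h-1}$.
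\end{remark}

\end{document}
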